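# Exact Bounds on Co-ordination Defects and Plastic Events in Stillinger–Weber Silicon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of sheared amorphous silicon associate plastic events with co-ordination defects. These are mainly 5-fold for the original Stillinger–Weber potential (three-body strength λ = 21) and mainly 3-fold when λ is doubled. We derive exact results for these potentials without altering their functional form. The cheapest 5-fold environment costs less than the cheapest under-co-ordinated one for λ ≤ 28, and more for λ ≥ 40. For λ ≥ 42, every three-dimensional configuration of $N$ atoms with $N_d$ co-ordination defects has energy $E\ge-2N+N_d/50$, in units of the bond energy. Diamond is therefore a global ground state. The bound is local, so a plastic event can only release energy stored in the defects and distortions around it.

## I. INTRODUCTION

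The strength of a covalent glass is set by a small number of atoms at which bonds break and form. In amorphous silicon (A-Si), Demkowicz and Argon [1] attributed plasticity to over-co-ordinated, liquid-like atoms of the Stillinger–Weber (SW) model [2]. Talati, Albaret and Tanguy [3] found that the relevant defect depends on the potential. Among events centred on defects, 90.6% lie on 5-fold atoms at λ = 21, while 83.4% lie on 3-fold atoms at λ = 42. The latter potential, called SWM1 in [3], is also used to model fracture [4]. Later simulations varied λ systematically [5], resolved defect energies with machine-learned potentials [6], and reduced plastic events in amorphous carbon to single bond changes [7].

This evidence concerns particular samples. It does not show that defects must cost energy once the whole network is free to rearrange. Even the SW ground state has been identified only by comparing candidate structures [8], a method that missed a stable high-pressure phase until 2014 [9]. Proofs of crystallization with three-body forces exist in the plane [10–12] and for the fcc lattice [13], but they use idealized potentials. We know of no such proof for the SW potential at any λ.

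Here we prove (i) that the energetic order of the two defect types reverses between the SW and SWM1 potentials, and (ii) a lower bound for SWM1 that holds for every configuration and restricts where plastic events can occur.

Several tools are borrowed. The multipole form of the three-body term is due to Biswas and Hamann [14] (see also [15]). Positive definite kernels on the sphere are used as in coding theory [16], and local redistribution of energy is the strategy of [13]. No simulation is reported. All numbers in the proofs are values of explicit elementary functions.

## II. MODEL AND RADIAL ESTIMATES

We use the SW units of energy and length, 2.17 eV and 2.095 Å. A configuration is a finite set of $N$ points in $\mathbb R^3$, or a periodic set with $N$ points in a cell of any shape. With $z=1.8-r$, put

$$u(r)=A(1-Br^{-4})e^{-1/z},\qquad w(r)=e^{-1.2/z}/g_0$$

for $r<1.8$, and $u=w=0$ otherwise. The constants $A=7.049556\ldots$, $B=0.6022246\ldots$ and $g_0=0.170142\ldots$ are fixed by $u=w=1$ and $u'=0$ at $r_0=2^{1/6}$. The SW energy satisfies $E+2N=\sum_iD_i$, where

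$$D_i=2-\tfrac12\sum_ju_j+K\sum_{j<k}w_jw_k\,h(\mathbf e_j\cdot\mathbf e_k),\qquad h(c)=\frac{(1+3c)^2}{16}.\tag{1}$$

The sums run over the neighbours of $i$, the $\mathbf e_j$ are unit vectors towards them, and $K=\frac{16}{9}g_0^2\lambda=0.051464\,\lambda$.

As in [3], a pair is a *bond* if $r\le1.36$ (2.85 Å). At this distance $u=0.59846$ and $w=0.38437$. An atom with $n\ne4$ bonds is a *defect*. A pair with $1.36<r<1.8$ is a *contact*, and the contact is *weak* if $r>1.62$. An atom is *perfect* if it has four bonds of length $r_0$ at tetrahedral angles and no contacts.

For the bonds of one atom, define

$$x=1-w,\qquad\psi=\tfrac12(1-u-x^2),\qquad Q=\sum x_j^2,\qquad T=\sum_{j<k}w_jw_kh_{jk}.$$

In Legendre polynomials, $h=\frac14+\frac38P_1+\frac38P_2$. The addition theorem gives unit vectors $\xi(\mathbf e)\in\mathbb R^9$ with $\xi(\mathbf e)\cdot\xi(\mathbf e')=h(\mathbf e\cdot\mathbf e')$. There is a vector $\mathbf 1$ of length 2 with $\mathbf 1\cdot\xi=1$ for all directions. Set $V=\mathbf 1-\sum_{\rm bonds}w_j\xi_j$. Expanding the square gives

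$$|V|^2=4-n+Q+2T,\qquad D^{\rm bonds}=\tfrac12|V|^2+\sum\psi_j+(K-1)T,\tag{2}$$

where $D^{\rm bonds}$ is (1) without the contacts. Since $|\sum\xi_j|\ge n/2$, we also have

$$\sum_{j<k}h_{jk}\ge n(n-4)/8.\tag{3}$$

The difficulty lies in the contacts. Adding one to a perfect atom changes $D_i$ by $Kw-u/2$. This is negative near the cutoff for every λ, because $u\propto w^{5/6}$ there. The inequality $D_i\ge0$ is therefore false, and contacts must be controlled collectively. For this we will use

$$W(r)=\phi(w)-\tfrac12u,\qquad\phi(w)=\min_{0\le s\le4/9}\big[2.16w(1-s)-1.08w^2+0.054s^2\big].\tag{4}$$

The function φ is concave. It equals $2.16w-22.68w^2$ for $w\le1/45$, and $1.2w-1.08w^2+4/375$ otherwise.

**Table I.** The step function γ. The last three columns are derived in Sec. III E.

| Range of $r$ | $\gamma(r)$ | η | τ | Distance bound |
|---|---|---|---|---|
| (1.62, 1.68] | $2.5\times10^{-4}$ | 0.1014 | 21.2° | 1.586 |
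| (1.68, 1.69] | $2.1\times10^{-4}$ | 0.0929 | 20.9° | 1.582 |
| (1.69, 1.71] | $1.4\times10^{-4}$ | 0.0759 | 20.4° | 1.577 |
| (1.71, 1.76] | $3\times10^{-5}$ | 0.0352 | 19.4° | 1.567 |
| (1.76, 1.80) | $10^{-6}$ | 0.0065 | 19.3° | 1.568 |

**Lemma 1.**

(a) The ratio $\psi/x^2$ is at least 0.84, 0.396, 0.26 and 0.108 for $r\le0.9$, $1.05$, $r_0$ and $1.25$, respectively. On $[1.25,1.36]$, $\psi\ge0.011$. In particular $\psi\ge0.029x^2$ for every bond.

(b) $W>0.006$ on $(1.36,1.59]$, $W>0.002$ on $(1.59,1.62]$, and $W>-\gamma$ on $(1.62,1.8)$.

*Proof.* Regard $u$ as a function of $w$. Differentiation gives

$$\frac{du}{dw}=\frac{Ag_0}{1.2}e^{0.2/z}\Big[1-\frac B{r^4}\Big(1+\frac{4z^2}r\Big)\Big],$$

$$J:=-\frac{d^2u}{dw^2}=\frac{Ag_0^2}{1.44}e^{1.4/z}(0.2+Y),\qquad Y=\frac B{r^4}\Big[\frac{3.2z^2+8z^3}{r}+\frac{20z^4}{r^2}-0.2\Big].$$

Since $J>0$, $u$ is concave in $w$.

(a) For $r\le1.36$ we have $Y>0$ and $-Y'/Y\ge5/r+2/z$. At $r=1.25$, 1.29 and 1.33, $Y=0.6933$, 0.4525 and 0.2902. For $r\le1.25$ it follows that

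$$(\ln J)'\le1.4/z^2-0.77(4+2/z)<0.$$

By Taylor's formula, $\psi/x^2$ is a weighted average of $(J-2)/4$ between $w$ and 1. It therefore decreases with $r$ in this range. Its values at the four stated radii are 0.8415, 0.3961, 0.2639 and 0.1081.

On $[1.25,1.29]$, $[1.29,1.33]$ and $[1.33,1.36]$, bound $Y$ at the left end and the exponential at the right end. This gives $J<1.98$. Hence ψ is concave in $w$ on $[1.25,1.36]$, where its end values are 0.0123 and 0.0113.

(b) Replace $u/2$ by a tangent line in $w$. The resulting lower bound on $W$ is concave, so it need only be checked at the ends of an interval. Table II does this for $r\le1.63$, given that $w=0.01939$, 0.00748 and 0.00505 at $r=1.59$, 1.62 and 1.63.

**Table II.** Tangent bounds, with coefficients rounded upwards.

| Tangent at $r$ | Upper bound on $u/2$ | Range of $w$ | $W$ exceeds |
|---|---|---|---|
| 1.40 | $0.0580+0.6358w$ | [0.15, 0.385] | 0.009 |
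| 1.55 | $0.01055+0.9775w$ | [0.032, 0.15] | 0.0061 |
| 1.59 | $0.00482+1.1598w$ | [0.0193, 0.032] | 0.00602 |
| 1.62 | $0.00216+1.3748w$ | [0.0074, 0.0194] | 0.0024 |
| 1.62 | same | [0.005, 0.0074] | 0.0011 |

For $r\ge1.63$ we have $0.2+Y\ge0.2(1-Br^{-4})$, so $J>97>4\times22.68$. Hence $-W$ is concave in $w$.

- At $r=1.67$ ($w=5.759\times10^{-4}$), its value is $2.476\times10^{-4}$ and its slope is $+0.0062$.
- At $r=1.66$ ($w=1.1134\times10^{-3}$), its value is $1.884\times10^{-4}$ and its slope is $-0.197$.

These tangents, used on either side of $w=8.1\times10^{-4}$, give $-W<2.5\times10^{-4}$. Moreover $-W$ decreases with $r$ beyond 1.67. At $r=1.68$, 1.69, 1.71 and 1.76 it is below $2.09\times10^{-4}$, $1.37\times10^{-4}$, $2.9\times10^{-5}$ and $10^{-10}$. ∎

## III. RESULTS AND DISCUSSION

### A. Selection of the type of co-ordination defect

Let $\Delta_3$ be the infimum of $D_i$ for an atom with four neighbours in range, at most three of them bonded. Since $u\le1$, this is reached by stretching one bond of a perfect tetrahedron to 1.36. For every λ,

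$$\Delta_3=\tfrac12[1-u(1.36)]=0.2008.$$

Let $\Delta_5$ be the infimum of $D_i$ for an atom with five neighbours in range, all bonded, with arbitrary lengths and angles.

**Theorem 1.** $\Delta_5<\Delta_3$ for $\lambda\le28$, and $\Delta_5>\Delta_3$ for $\lambda\ge40$. For $\lambda\ge21$,

$$\tfrac12\big[(0.6328+0.3843\sqrt K)^2-1\big]\le\Delta_5\le0.2970K-0.2415.$$

The lower bound rests on the following inequality.

**Lemma 2.** For five bonds and any $b_j\ge0$, $\kappa\ge0$,

$$\sum b_j^2+2\kappa T\ge\min_j(b_j+\sqrt\kappa\,w_j)^2.$$

*Proof.* The unit vectors $\mathbf N_j=(\frac12,\frac{\sqrt3}2\mathbf e_j)\in\mathbb R^4$ satisfy $(\mathbf N_j\cdot\mathbf N_k)^2=h_{jk}$. They are linearly dependent, so $\sum c_j\sqrt{w_j}\,\mathbf N_j=0$ with $\sum c_j^2=1$. Put $p_j=c_j^2$. Squaring the relation and applying Cauchy–Schwarz to its off-diagonal part gives $\sum p_jw_j\le\sqrt{1-|p|^2}\sqrt{2T}$. Therefore

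$$\sum p_j(b_j+\sqrt\kappa\,w_j)\le|p|\,|b|+\sqrt{1-|p|^2}\sqrt{2\kappa T}\le\sqrt{|b|^2+2\kappa T}.\qquad∎$$

*Proof of Theorem 1.* For five bonds, $2D_i+1=\sum(1-u_j)+2KT$. Lemma 1 gives $1-u\ge1.058x^2$. Apply Lemma 2 with $b_j=1.028|x_j|$ and $\kappa=K$. As $\sqrt K>1.028$, the minimum is taken at $r=1.36$, which gives the lower bound.

The upper bound holds for every λ. It comes from a trigonal bipyramid with axial bonds 1.30 and equatorial bonds 1.15, for which $T=0.29691$ and $2-\frac12\sum u_j=-0.24155$.

The upper bound is below 0.187 at λ = 28, and the lower bound is above 0.2011 at λ = 40. ∎

Thus $\Delta_5\le0.080$ for SW and $\Delta_5\ge0.217$ for SWM1. In both cases the cheaper defect is the one on which plastic events were observed in [3].

We make no claim for $28<\lambda<40$. There a comparison of isolated environments is unreliable, because it ignores the repulsion between two neighbours that lie in nearly the same direction.

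### B. Cost of co-ordination defects and localization of plastic events

The main result includes every interaction. It assumes nothing about density, minimum distance or bond topology.

**Theorem 2.** Let $\lambda\ge42$. Every finite or periodic configuration with $N_d$ defects satisfies

$$E\ge-2N+N_d/50.\tag{5}$$

Moreover $E=-2N$ if and only if all atoms are perfect.

The bound is local. There is a fixed length $L$ and a decomposition $E+2N=\sum\tilde D_i$, with $\tilde D_i$ determined by the atoms within $L$ of $i$, such that:

- $\tilde D_i\ge0$ for every atom;
- $\tilde D_i\ge1/50$ for every defect;
- $\tilde D_i=0$ if all atoms within $L$ of $i$ are perfect.

We give three consequences before the proof.

*Ground state.* In cubic or hexagonal diamond with bond length $r_0$, non-bonded atoms are at least $\sqrt{8/3}\,r_0=1.833$ apart. All atoms are perfect, so these crystals minimize the energy per atom among all configurations.

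*Barrier to bond changes.* Every continuous deformation that changes a bond passes through a state with $E+2N\ge1/50$, however many atoms cooperate. Indeed, at some instant a pair is exactly 1.36 apart. Either that state has a defect, or all its sufficiently small dilations have one. Apply (5) and continuity.

*Localization of plastic events.* Suppose an event moves atoms only within a region Λ, at fixed cell. Let $\Lambda_L$ be the set of points within $L$ of Λ. The $\tilde D_i$ outside $\Lambda_L$ do not change, so

$$E_{\rm before}-E_{\rm after}\le\sum_{i\in\Lambda_L}\tilde D_i^{\rm before}-\frac1{50}N_d^{\rm after}(\Lambda_L).\tag{6}$$

If all atoms within $2L$ of Λ are perfect, no such event can lower the energy, whatever its size or amplitude.

The three-body term is non-negative, and $K>2.16$ at λ = 42. It therefore suffices to prove Theorem 2 for $K=2.16$, which we assume from now on.

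### C. Counting the contacts

This subsection assigns a non-negative reserve of energy to each atom and the energy $2W$ to each contact. Put $\alpha=\arcsin(1.36/3.6)$. For a bond of length $r$, define

$$o(r)=\begin{cases}5.18\,[\alpha-\arcsin(r/3.6)]^{3/2},&0.9\le r\le1.36,\\0.47,&0.8\le r<0.9,\\1,&r<0.8,\end{cases}$$

and $\tilde\psi=\psi-0.302\,(o-0.144)_+$.

Since $o(1.05)<0.144$, we have $\tilde\psi=\psi$ for $r\ge1.05$. On $[0.9,1.05]$ we have $|o'|\le0.83$. There $w$ is concave in $r$, so $|x|\ge0.186+2.4(1.05-r)$, and the subtracted term is at most $0.141x^2$. Below 0.9 it is at most $0.44x^2$, because $x^2>0.30$ there and $x^2>0.59$ below 0.8. By Lemma 1,

$$\tilde\psi\ge0.25x^2\ \text{ for }r\le r_0,\qquad\tilde\psi\ge0.029x^2\ \text{ for every bond.}\tag{7}$$

The *reserve* of an atom is

$$\rho=\begin{cases}1.59T+0.12Q+\sum\tilde\psi_j,&n=4\text{ and }|V|\le20/27,\\1.16T+0.053|V|^2+\sum\tilde\psi_j,&\text{otherwise.}\end{cases}\tag{8}$$

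**Lemma 3.** Mark any set of atoms, writing $\iota_i=1$ if $i$ is marked and $\iota_i=0$ otherwise. Then

$$E+2N\ge\sum_i(\rho_i-F_i-0.0213\,\iota_i)+\sum_{{\rm contacts}\ \{i,j\}}\big[2W(r_{ij})+0.0005(\iota_i+\iota_j)\big].\tag{9}$$

Here $F_i=0.0435(n_i-4)_+$, except that $F_i=0.017$ for a 5-fold atom with a bond of length at least 1.2.

*Proof.* **Linearization.** Fix $i$ and let $Z=\sum_{\rm contacts}w_j\xi_j$. The contacts add to $D_i$ the amount

$$K(\mathbf 1-V)\cdot Z+\tfrac K2\Big(|Z|^2-\sum w_j^2\Big)-\tfrac12\sum u_j.$$

Use $|Z|^2\ge2tV\cdot Z-t^2|V|^2$, with $t=2/5$ in the first case of (8) and $t=5/9$ in the second.

Let $y(\mathbf e)=V\cdot\xi(\mathbf e)$. Since $h\ge0$, we have $y\le\min(1,|V|)$. Hence $s_j=(1-t)y(\mathbf e_j)\le4/9$ in both cases. Equations (2) and (4) give

$$D_i\ge(\tfrac12-1.08t^2)|V|^2+\sum\psi_j+1.16T+\sum_{\rm contacts}\big[W(r_{ij})+0.0005\,\iota_i-f_{ij}\big],\tag{10}$$

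where $f_{ij}=0.054(s_j)_+^2+0.0005\,\iota_i\le0.01117$.

**Spherical caps.** Consider two contacts of $i$ at distances $d,d'$, with mutual distance ℓ, subtending an angle $2\beta$. Then $4dd'\sin^2\beta=\ell^2-(d-d')^2$. Also $|d-d'|\le0.44$ and $1-dd'/1.8^2\ge|d-d'|/1.8$. It follows that

$$\sin\beta\ge\ell/3.6\quad\text{if }\ell\ge0.9.\tag{11}$$

For $\ell\ge0.8$ the same identity gives $\sin^2\beta\ge(0.8^2-0.44^2)/3.6^2$.

Place a cap of angular radius α around each contact direction. It covers a fraction $\omega=0.03705\ldots$ of the sphere. Two caps with $\beta<\alpha$ overlap in an area

$$4\int_\beta^\alpha\Big(1-\frac{\cos^2\alpha}{\cos^2\beta'}\Big)^{1/2}d\beta'\le\frac83\sqrt{2\tan\alpha}\,(\alpha-\beta)^{3/2}.$$

Thus caps overlap only if their atoms are bonded, and then in at most a fraction $o(\ell)$ of a cap.

Put $m_*=1+4\times0.144=1.576$ and $m_j=\max(m_*,\,1+\sum_{\text{bonds of }j}o)$. Selberg's inequality [17] states that, for non-zero vectors $\chi_j$ and any vector $f$ in a real Hilbert space,

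$$\sum_j\frac{(f,\chi_j)^2}{\sum_k|(\chi_j,\chi_k)|}\le\|f\|^2.$$

Take the $\chi_j$ to be the cap indicators, with normalized measure on the sphere. The choice $f=1$ gives $\sum_j1/m_j\le1/\omega$.

Averaging over a cap multiplies spherical harmonics of degrees 1 and 2 by $\mu_1=1-\omega$ and $\mu_2=(1-\omega)(1-2\omega)$. Choose $f$ to be $y$ with its components divided by these factors. Writing $V_l$ for the components of $V$, we obtain

$$\omega\sum_j\frac{y(\mathbf e_j)^2}{m_j}\le\frac{V_0^2}4+\frac{|V_1|^2}{8\mu_1^2}+\frac{3|V_2|^2}{40\mu_2^2}\le0.135|V|^2+0.115V_0^2.\tag{12}$$

Always $V_0^2\le|V|^2$. For $n=4$, $V_0=\frac12\sum x_j$, so $V_0^2\le Q$.

**Summation.** For each contact,

$$f_{ij}+f_{ji}\le\frac{m_*f_{ij}+0.01117(m_i-m_*)}{m_j}+\frac{m_*f_{ji}+0.01117(m_j-m_*)}{m_i}.$$

To see this, first write $f_{ij}\le[m_*f_{ij}+0.01117(m_j-m_*)]/m_j$ and the same for $f_{ji}$. Then exchange $m_i-m_*$ and $m_j-m_*$, which can only increase the sum.

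Assign the first fraction to $i$ and the second to $j$. Since $m_*/\omega<42.6$, the total assigned to $i$ is at most

$$42.6\big[0.054(1-t)^2(0.135|V|^2+0.115V_0^2)+0.0005\,\iota_i\big]+0.302(m_i-m_*).$$

The last term is at most $\sum(\psi_j-\tilde\psi_j)+F_i$, where the exceptional value of $F_i$ uses $o(1.2)<0.054$. Substituting into (10), and using $|V|^2=Q+2T$ for $n=4$, gives (9). ∎

### D. Second and third neighbours

The only negative contact terms in (9) come from weak contacts. Each needs at most $2\gamma\le0.0005$ to become positive, and we call $2\gamma$ its *debt*. When its atoms are two or three bonds apart, the intermediate atoms are distorted and can pay this debt.

For two bonds $ki$ and $kl$ at angle θ, set

$$\delta_k(i,l)=\big[\tfrac56r_0-\tfrac12r_{kl}+r_{ki}\cos\theta\big]_+.$$

For a path of bonds $i\,k\,l\,j$, projection on the direction $kl$ gives $r_{ij}\ge\frac53r_0-\delta_k(i,l)-\delta_l(j,k)$. Table I shows that

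$$\gamma(r)\le0.0069\big(\tfrac53r_0-r\big)^2,\qquad\gamma(r)\le0.0107\big(\sqrt{8/3}\,r_0-r\big)^2.\tag{13}$$

The debt of $ij$ is therefore covered if $k$ and $l$ each pay $\min(0.0005,\,0.0276\,\delta^2)$, using their own δ.

For an atom $k$ with $n\le4$, let $C_k$ be the sum of:

- three such payments for each ordered pair of its bonds;
- the debts of all weak contacts between its bonded neighbours.

Counting terms gives $C_k\le0.0105$ for $n\le3$ and $C_k\le0.021$ for $n=4$.

Call an atom *regular* if $n=4$ and $\rho<0.043$. It then falls in the first case of (8), since otherwise $\rho\ge0.082|V|^2>0.044$. Split $Q=Q_-+Q_+$ between bonds shorter and longer than $r_0$. By (7), $\rho\ge1.59T+0.37Q_-+0.149Q_+$. A regular atom consequently has

$$0.985<r<1.33,\qquad ww'\ge\big(1-\sqrt{Q/2}\big)^2>0.384,\qquad\theta>90^\circ.\tag{14}$$

For the last claim, an angle of at most 90° would give $\rho\ge0.099(1-|x|-|x'|)+0.149(x^2+x'^2)>0.06$.

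We also need

$$|r-r_0|\le|x|/2.5\qquad(0.985\le r\le1.25).\tag{15}$$

Below $r_0$ this follows from concavity of $w$ and $w(0.985)=1.348$. Above $r_0$ it follows from $|w'|\ge2.6$.

**Lemma 4.** A regular atom has $C_k\le0.54T+0.22Q_-+0.091Q_+$.

*Proof.* For each pair of bonds put $c=(\cos\theta+\frac13)_+$ and $\zeta=c\sqrt{ww'}$. Then $\sum\zeta^2\le16T/9$. Write $x^-=(-x)_+$.

A third-neighbour payment equals $0.0276\,\hat\delta^2$, with $\hat\delta\le\min(\delta,0.135)$. We have

$$\delta\le r_{ki}c+\tfrac12(r_0-r_{kl})_++\tfrac13(r_0-r_{ki})_+.$$

Let $p=\min(1,w_i)\min(1,w_l)$. Since $r\sqrt w$ decreases for $r\ge r_0$, we have $p\,r_{ki}c\le r_0\zeta$. Also $1-p\le(x_i)_++(x_l)_+$. From $\hat\delta\le p\delta+0.135(1-p)$ and (15),

$$\hat\delta\le r_0\zeta+\big[0.2x_l^-+0.135(x_l)_+\big]+0.135|x_i|.$$

Square this using $(a+b+b')^2\le1.25a^2+10b^2+10b'^2$. The 36 payments sum to at most

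$$0.464T+0.145Q_-+0.091Q_+.$$

For second neighbours, $r_{il}\ge(r_{ki}+r_{kl})\sin(\theta/2)$. Since $c<1/3$, concavity gives $\sin(\theta/2)\ge\sqrt{2/3}-0.3282c$. By (14) and (15),

$$\sqrt{8/3}\,r_0-r_{il}\le1.19\zeta+0.327(x_i^-+x_l^-).$$

Using (13) and squaring in the same way, the six debts sum to at most $0.068T+0.069Q_-$. ∎

A regular atom therefore retains at least

$$\rho'=1.05T+0.15Q_-+\sum_{r_j>r_0}(\psi_j+0.029x_j^2)\ge0.\tag{16}$$

### E. Weak contacts between nearly tetrahedral atoms

Call a weak contact between regular atoms *free* if no bonded neighbour of either atom lies within 1.62 of the other atom.

**Lemma 5.** A regular atom has at most 22 free contacts.

*Proof.* The partners are regular, so they are more than 0.985 apart. By (11), caps of radius 15.87° around their directions are disjoint.

By the cosine rule and (14), the angle between a free contact and a bond has cosine at most

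$$\frac{1.8^2+1.33^2-1.62^2}{2\times1.8\times1.33}<\frac12.$$

The small caps thus avoid four caps of radius 44.13° around the bonds. These four are disjoint by (14) and leave less than 0.4356 of the sphere. Each small cap covers more than 0.01905, and $0.4356/0.01905<23$. ∎

To treat free contacts between atoms with little reserve, we compare their bonds with regular tetrahedra.

**Lemma 6.** Suppose four unit vectors have $T_0=\sum_{j<k}h_{jk}<1/2$. Then there is a regular tetrahedron of unit vectors $\mathbf e_j^\circ$ with

$$\sum|\mathbf e_j-\mathbf e_j^\circ|^2\le\frac{T_0}{1-\sqrt{2T_0}}.$$

*Proof.* Let $M$ be the $3\times4$ matrix with columns $\frac{\sqrt3}2\mathbf e_j$. Put $\nu=\frac12(1,1,1,1)^T$, $\Pi=I-\nu\nu^T$ and $\Gamma=M^TM-\Pi$. The matrix Γ has zero diagonal, and its Frobenius norm satisfies $\|\Gamma\|^2=2T_0$.

Let $S=\Pi\Gamma\Pi$ and $g=\Pi\Gamma\nu$. Then $\|S\|^2+2|g|^2\le\|\Gamma\|^2$, and

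$$4|g|^2=(\Gamma_{12}-\Gamma_{34})^2+(\Gamma_{13}-\Gamma_{24})^2+(\Gamma_{14}-\Gamma_{23})^2\le\|\Gamma\|^2.$$

Polar decomposition gives $M\Pi=M^\circ(\Pi+S)^{1/2}$ with $M^{\circ T}M^\circ=\Pi$. The columns of $M^\circ$ define the regular tetrahedron. Since $g=(M\Pi)^TM\nu$, we have $|M\nu|^2\le|g|^2/(1-\|\Gamma\|)$. Hence

$$\|M-M^\circ\|^2=|M\nu|^2+\|(\Pi+S)^{1/2}-\Pi\|^2\le\frac{|g|^2+\|S\|^2/4}{1-\|\Gamma\|}\le\frac{3\|\Gamma\|^2}{8(1-\|\Gamma\|)}.$$

Multiplying by 4/3 proves the claim. ∎

The next lemma is the geometric core of the proof. It shows that a weak contact between nearly perfect atoms forces a much shorter distance nearby.

**Lemma 7.** Suppose $ij$ is free and $\rho_i'+\rho_j'<44\gamma(r_{ij})$. Then some $k$ bonded to $i$ and some $l$ bonded to $j$ satisfy $r_{kl}<1.59$.

*Proof.* **Size of the distortions.** Both atoms have $\rho'<0.011$. By (16) and Lemma 1, their bonds are shorter than 1.25, and $\rho'\ge1.05T+0.137Q$. Put $X=\sqrt Q<0.284$. By (14),

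$$T_0\le\frac T{(1-X/\sqrt2)^2}\le\frac{0.011-0.137X^2}{1.05(1-X/\sqrt2)^2}<0.011.$$

Let $q^2=\sum|(r/r_0)\mathbf e-\mathbf e^\circ|^2$, summed over the four bonds. Each term equals $(r/r_0-1)^2+(r/r_0)|\mathbf e-\mathbf e^\circ|^2$. Lemma 6 and (15) give

$$q^2\le0.127Q+\frac{1.175(1+0.357X)}{(1-X/\sqrt2)^2}T\le0.127Q+1.175(1+2.6X)T.$$

Write $0.137Q=s^2\rho'$ with $0\le s\le1$. Then

$$q^2\le\big[0.93s^2+1.12(1-s^2)(1+0.74s)\big]\rho'\le1.4\rho'.$$

Consequently $\frac23(q_i^2+q_j^2)\le41.07\gamma\le\eta^2$, with η as in Table I.

**Orientation.** Measure lengths in units of $r_0$. Let $\mathbf v$ be the vector from $i$ to $j$, and $d=|\mathbf v|$. Denote the bond vectors of $i$ by $\mathbf a$ and the reversed bond vectors of $j$ by $\mathbf b$. The distances of interest are $|\mathbf v-\mathbf a-\mathbf b|$.

Let $\mathbf f$ be the outward face normal of the ideal tetrahedron at $i$ that is closest to $\mathbf v$. Their angle $\tau_i$ is at most 70.53°. The vertices of this face are $\mathbf a^\circ=\frac13\mathbf f+\frac{\sqrt8}3\mathbf u_a$, where the three unit vectors $\mathbf u_a\perp\mathbf f$ are 120° apart.

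Let $\mathbf u$ be a unit vector along the component of $\mathbf v$ perpendicular to $\mathbf f$. Give the vertices the weights $(1+\mathbf u\cdot\mathbf u_a)/3\le2/3$. The weighted mean of $\mathbf a^\circ\cdot\mathbf v/d$ is

$$H=\tfrac13\cos\tau_i+\tfrac{\sqrt2}3\sin\tau_i=\frac{\cos(\tau_0-\tau_i)}{\sqrt3},\qquad\tau_0=54.736^\circ.$$

The contact is free, so Minkowski's inequality gives

$$1.62/r_0<\sqrt{d^2+1-2dH}+\sqrt{2/3}\,q_i.$$

Therefore

$$\cos(\tau_0-\tau_i)<\sqrt3\;\frac{d^2+1-(1.62/r_0-\eta)^2}{2d}.\tag{17}$$

The right side increases with $d$ and is below 0.834 in every row of Table I. This excludes $\tau_0\le\tau_i\le70.53^\circ$. Evaluating (17) at the upper end of each row gives $\tau_i\le\tau$, with τ as tabulated.

The same holds at $j$, for a face with normal $\mathbf f'$ and vertices $\mathbf b^\circ=\frac13\mathbf f'+\frac{\sqrt8}3\mathbf u_b'$. In particular $c=\mathbf f\cdot\mathbf f'\ge\cos2\tau$.

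**Averaging over the two faces.** Let Ω be the smallest rotation taking $\mathbf f'$ to $\mathbf f$. Give the nine pairs of vertices the probabilities

$$p_{ab}=\tfrac19(1-\mathbf u_a\cdot\Omega\mathbf u_b').$$

Both marginals are uniform. Given $b$, the mean of $\mathbf a^\circ$ is $\frac13\mathbf f-\frac{\sqrt2}3\Omega\mathbf u_b'$. Its squared length is 1/3, so the conditional variance of $\mathbf a^\circ$ is 2/3. The same is true with $a$ and $b$ exchanged.

The mean of $\mathbf u_b'\cdot\Omega\mathbf u_b'$ is $(1+c)/2$, so $\langle\mathbf a^\circ\cdot\mathbf b^\circ\rangle=-(2+c)/9$. For $\mathbf Z=\mathbf v-\mathbf a^\circ-\mathbf b^\circ$ it follows that

$$\langle|\mathbf Z|^2\rangle\le\tfrac23+G,\qquad G=d^2+\tfrac{10}9-\tfrac43d\cos\tau-\tfrac49\cos^2\tau.$$

The conditional mean of $\mathbf Z$, given either $a$ or $b$, thus has mean square at most $G$.

The errors $\mathbf a-\mathbf a^\circ$ and $\mathbf b-\mathbf b^\circ$ have root mean squares at most $q_i/\sqrt3$ and $q_j/\sqrt3$, whose sum is at most η. Expand the square, and condition on $a$ or $b$ in the cross terms with $\mathbf Z$:

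$$\langle|\mathbf v-\mathbf a-\mathbf b|^2\rangle\le\tfrac23+G+2\eta\sqrt G+\eta^2.$$

Some pair therefore has $r_{kl}\le r_0[\frac23+(\sqrt G+\eta)^2]^{1/2}$. This bound increases with $d$. Its values at the upper ends of the rows form the last column of Table I, and all are below 1.59. ∎

### F. Completion of the proof of Theorem 2

In Lemma 3, mark every atom that is not regular, and every atom bonded to one with $n\ge5$.

**Weak contacts.** A weak contact with a marked end is covered by the term 0.0005 in (9). Consider one whose ends $i,j$ are unmarked. All their bonded neighbours have $n\le4$. There are three cases.

1. *The contact is not free.* Say $k$ is bonded to $i$ and $r_{kj}\le1.62$. If $kj$ is a bond, the debt is included in $C_k$. Otherwise the contact $kj$ pays it.
2. *The contact is free and $\rho_i'+\rho_j'\ge44\gamma$.* Each end pays $\rho'/22$, which it can afford by Lemma 5.
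3. *The contact is free and $\rho_i'+\rho_j'<44\gamma$.* Take $k,l$ from Lemma 7. They are distinct because $ij$ is free. If $kl$ is a bond, the debt is covered by $C_k$ and $C_l$, since each path $i\,k\,l$ has at most three continuations. Otherwise the contact $kl$ pays it.

A paying contact has at most four bonds at each end. It is used at most 8 times in case 1, at a total cost of at most 0.004. If its length is below 1.59, it may also be used at most 16 times in case 3, bringing the total to at most 0.012. By Lemma 1(b), $2W$ exceeds these amounts. Every contact ends with a strictly positive balance.

**Atoms.** Each atom with $n\ge5$ pays the marking cost 0.0213 for itself and for all its bonded neighbours. Every other non-regular atom pays its own. The balances are as follows.

- *Regular atoms.* The balance is non-negative by (16) and case 2.
- *Other 4-fold atoms.* The balance is at least $0.043-0.0213-0.021>0$.
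- *$n\le3$.* Equation (2) gives $|V|^2\ge1$. The balance is at least $0.053-0.0213-0.0105>0.02$.
- *$n=5$.* Equations (2) and (7) give $\rho\ge0.082Q+1.266T-0.053$. Lemma 2, with $b_j=\sqrt{0.082}\,|x_j|$ and $\kappa=0.633$, gives $\rho\ge0.179$. If some bond has length at least 1.2, the balance is at least $0.179-0.1278-0.017>0.02$. Otherwise all $w_j>0.79$, and (3) gives $\rho>0.45$, against a cost below 0.172.
- *$n\ge6$.* Equation (3) gives $\rho\ge0.02142\,n(n-4)$. This exceeds $0.0213(n+1)+0.0435(n-4)+0.02$ at $n=6$, and the difference increases with $n$.

This proves (5).

If $E=-2N$, there are no contacts, since each would leave a positive balance. Equation (2) and Lemma 1(a) then force $V=0$ and $Q=T=0$ at every atom, so all atoms are perfect. The converse is immediate.

Finally, split any payment that involves a choice equally among the admissible choices. Divide the final balance of each contact equally between its ends. Let $\tilde D_i$ be $D_i$ plus what $i$ has received minus what it has paid. Each transfer has bounded range and depends only on atoms within a bounded distance, and no transfer occurs in a perfect region. This gives the local statement. ∎

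## IV. CONCLUSION

The change of plasticity carrier observed in [3] coincides with a provable reversal in the cost of the two defect types. For the SWM1 potential, and for every larger λ, no reconstruction of the network can cancel the cost of a co-ordination defect. Diamond is a global ground state, bond changes out of it face a barrier independent of system size, and the energy released by a confined plastic event obeys the local bound (6).

These statements have limits. They concern energies, so they do not give the event statistics of [3] or exclude events centred on strained 4-fold atoms. The constant 1/50 is not optimized. Theorem 2 does not cover λ = 21, λ = 31.5 (SWM2 in [3]) or the Tersoff potential. We also leave open whether every network of perfect atoms is a stacking of diamond layers.
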